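\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{The Extent of the Failure of the Silver Dichotomy\\ in the Generalised Baire Space}
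\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If $V=L$ and $\k$ is any uncountable regular cardinal, then every partial order of size $2^\k$ embeds into the Borel equivalence relations strictly below the identity on $2^\k$. We also show that the Silver dichotomy for Borel equivalence relations on $2^\k$ is equiconsistent with an inaccessible cardinal.
\end{abstract}

\section{Introduction}

By a theorem of Silver \cite{Sil}, a Borel equivalence relation on $2^\omega$ either has countably many classes or lies above the identity in the order $\le_B$ of Borel reducibility. For uncountable $\k=\k^{<\k}$, the \emph{Silver dichotomy at $\k$} asserts that $\id\le_B E$ for every Borel equivalence relation $E$ on $2^\k$ with more than $\k$ classes. It fails in $L$ \cite{FHK}. Friedman and Kulikov \cite{FK} proved under $V=L$ that $\la\Po(\k),\subset\ra$ embeds strictly below $\id$ when $\k$ is inaccessible, and that for every uncountable regular $\k$ the identity belongs to an antichain of size $2^\k$. Their trees are studied further in \cite{LMS,CS}; for embeddings above the identity see \cite{Kul}. In the other direction, Friedman \cite{Fri} obtained the consistency of the dichotomy from $0^\#$, which is still the hypothesis quoted in \cite{CS}. The known lower bound is an inaccessible. The special case of $\Sigma^0_2$ relations is treated in \cite{SV,Szi}.

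We show that if $V=L$, then for \emph{every} uncountable regular $\k$, \emph{every} partial order of size $2^\k$ embeds strictly below the identity. There are only $2^\k$ Borel sets, so the size is optimal. The identity may be replaced by any Borel equivalence relation with more than $\k$ classes, and every $\Sigma^1_2$ quasi-order is realised by a Borel family of relations (Theorem~\ref{thm:below} and Corollary~\ref{cor:below}). Next we embed the non-empty Borel sets under inclusion, and with them every partial order of size $\k^+$, into the relations incomparable with the identity. This does not need $V=L$: it is enough that $\k^+$ is not inaccessible in $L$ (Theorem~\ref{thm:incomp}).

Finally we examine the hypotheses. After an inaccessible is L\'evy collapsed to $\k^+$, the Silver dichotomy holds at $\k$ (Theorem~\ref{thm:levy}). So $0^\#$ is not needed, and the hypothesis of Theorem~\ref{thm:incomp} is optimal in terms of consistency strength. Theorem~\ref{thm:below}, on the other hand, does not follow from that hypothesis, even with GCH: there is a cardinal preserving extension of $L$ with exactly one degree below the identity that has more than $\k$ classes and differs from that of the identity (Theorem~\ref{thm:least}).

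Several ideas come from earlier work. Borel sets of codes for levels of $L$ are used against the dichotomy in \cite{FHK}, and stationary subsets of $\k$ separate equivalence relations in \cite{Kul,FK}; here we use stationary subsets of $\k^+$. The statements have analogues in \cite{AK} for $\k=\omega$ and in \cite{IMNN} for computability theory. The proof of Theorem~\ref{thm:levy} uses the dichotomy between pinned and unpinned names (see \cite{LZ}), and bounds the number of classes given by pinned names as Stern \cite{Ste} did for $\k=\omega$. We obtain this bound by a back-and-forth argument in the manner of Feferman and Vaught \cite{FV}.

\section{Preliminaries}

Throughout, $\k$ is uncountable and $\k^{<\k}=\k$. The theory $\ZFC^-$ omits Power Set and includes Collection and the well-ordering principle.

\subsection{Codes}\label{ssec:codes}

We identify $2^\k$ with $\Po(\k)$, with $\Po(\k\times\k)$ and with its own finite powers. It is Borel isomorphic to $\k^\k$. We write $E\le_B F$ if there is a Borel function $f$ with $x\,E\,y\iff f(x)\,F\,f(y)$, and $E<_B F$ if in addition $F\not\le_B E$. A set is $\Sigma^1_2$ if it is $\Sigma_2$-definable with parameters over $H(\k^+)$.

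\begin{Def}
A \emph{Borel code} of rank $0$ is a pair $(i,\e)\in\k\times2$, and it codes $\{x\mid x(i)=\e\}$. A code of positive rank is a non-empty sequence of at most $\k$ codes of smaller rank, and it codes the complement of the union of the sets coded by its terms. A code for a function $f$ is a sequence of codes for the sets $\{x\mid f(x)(i)=1\}$, $i<\k$.
\end{Def}

Every Borel set and function has a code in $H(\k^+)$, and codes are evaluated correctly by transitive models of $\ZFC^-$. In forcing arguments Borel objects are reinterpreted through their codes.

An equivalence relation on a Borel set $D\subsetneq2^\k$ is always extended to $2^\k$ by making the complement of $D$ a single class. We write $E(D)$ for this extension of equality on $D$. Clearly $E(D)\le_B\id$.

A relation $r\subset\k\times\k$ \emph{codes} a transitive set $N$ if $(\k,r)\cong(N,\in)$. Then each $u<\k$ \emph{represents} an element of $N$. Since $\k$ is regular and uncountable, well-foundedness of $r$ is a closed condition. By induction on formulas, satisfaction in $(\k,r)$, or in an expansion by some $d\subset\k$, is Borel. By induction on $\a\le\k$, the statement ``$u$ represents $\a$'' is Borel in $r$. Hence ``$u$ represents $y$'' is Borel in $(r,y)$ for $y\subset\k$. It follows that for each formula $\psi$, each $a\subset\k$ and each $j<\k$ the set
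\[
\{(r,y)\mid r\text{ codes some }N\text{ with }\k,a,y\in N\text{ and }N\models\psi(\k,a,j,y)\}
\]
is Borel. In particular the codes of the levels $L_\b[a]$, $\k<\b<\k^+$, that satisfy a given theory extending $\ZFC^-$ form a Borel set. We use these facts without further mention.

\subsection{Generic Points}

A \emph{$\k$-model} is an $M\prec H(\chi)$ of size $\k$ that is closed under sequences of length less than $\k$. Here $\chi$ is a sufficiently large regular cardinal. Let $\pi\colon M\to\bar M$ be the transitive collapse. It is the identity on $M\cap H(\k^+)$, every subset of $\k$ in $\bar M$ belongs to $M$, and $\xi_M=M\cap\k^+=\pi(\k^+)$ has cofinality $\k$.

If a forcing has a dense ${<}\k$-closed subset, then every condition lies in a filter meeting $\k$ given dense sets. In particular, if $P\in M$ is ${<}\k$-closed, then there are $\bar M$-generic filters on $\pi(P)$. Evaluating a name by such a filter gives the well-known fact that a Borel set which is non-empty in a ${<}\k$-closed extension is non-empty in the ground model. We also use that if $g_0\times g_1$ is generic over $W$, then $\Po(\k)\cap W[g_0]\cap W[g_1]\subset W$.

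\begin{Lemma}\label{lem:thin}
Let $F$ be an equivalence relation on a Borel set $D$ of tuples whose first coordinates code transitive sets. Suppose that for each $\xi<\k^+$ the tuples whose coded set does not contain $\xi$ meet at most $\k$ classes. Then $\id\not\le_B F$.
\end{Lemma}
\begin{proof}
Let $f$ be a Borel function and $M$ a $\k$-model containing a code for it. There are more than $\k$ points $x$ that are generic over $\bar M$ for $2^{<\k}$. For each of them $f(x)\in\bar M[x]$ and $\xi_M=(\k^+)^{\bar M[x]}$. So either $f(x)\notin D$, or the set coded by the first coordinate of $f(x)$ does not contain $\xi_M$. These values of $f$ meet at most $\k$ classes, so $f$ is not a reduction.
\end{proof}

For a $P$-name $\tau$, let $\tau_0$ and $\tau_1$ be its left and right copies in $P\times P$. The next lemma is a form of Mycielski's theorem under $\diamondsuit_\k$; see \cite[Section 5]{CS} for its history.

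\begin{Lemma}\label{lem:perfect}
Assume $\diamondsuit_\k$. Let $W$ be a transitive model of $\ZFC^-$ containing a code for a Borel equivalence relation $E$, a forcing $P$, and a $P$-name $\tau$ for an element of $2^\k$. Suppose that $P$ is ${<}\k$-closed in $V$, that $W$ contains at most $\k$ subsets of $P\times P$, and that $(p,p)$ forces $\neg(\tau_0\,E\,\tau_1)$ over $W$. Then $\id$ is continuously reducible to $E$.
\end{Lemma}
\begin{proof}
List the dense open subsets of $P\times P$ in $W$ as $O_j$, $j<\k$. Choose $s_\a,t_\a\in2^\a$ such that for all $x,y\in2^\k$ we have $(x\rest\a,y\rest\a)=(s_\a,t_\a)$ for unboundedly many $\a$. We define $p_s$ for $s\in2^\a$ by recursion on $\a$. First choose each $p_s$ below $p$ and below all $p_{s\rest\b}$, $\b<\a$, so that it decides $\tau(i)$ for all $i<\a$. Then, if $s_\a\ne t_\a$, strengthen the pair $(p_{s_\a},p_{t_\a})$ so that it lies in $\bigcap_{j<\a}O_j$.

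Let $g_x$ be the filter generated by $\{p_{x\rest\a}\mid\a<\k\}$. For $x\ne y$ the filter $g_x\times g_y$ is $W$-generic and contains $(p,p)$. Thus $x\mapsto\tau^{g_x}$ is a continuous reduction.
\end{proof}

\subsection{A Universal Quasi-order}

The following is a standard argument about reduced powers.

\begin{Lemma}\label{lem:universal}
There is a Borel quasi-order on $2^\k$ into which every partial order of size at most $\k^+$ embeds.
\end{Lemma}
\begin{proof}
By $\k^{<\k}=\k$ and amalgamation there is a partial order $Q$ of size $\k$ with the following property: if $P'$ is a partial order of size less than $\k$ and $p\in P'$, then every embedding of $P'\setminus\{p\}$ into $Q$ extends to $P'$. For $x,y\subset\k\times Q$ let $x\sqsubseteq y$ if $x\setminus y\subset\a\times Q$ for some $\a<\k$. This is a Borel quasi-order.

Let $P$ be a partial order, enumerated in type at most $\k^+$. We construct $\f_p\colon\k\to Q$ for $p\in P$ so that for all $p,q\in P$ the equivalence
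$p\le q\iff\f_p(\a)\le\f_q(\a)$
holds for all sufficiently large $\a$. At the step for $p$, list the earlier elements without repetition as $q_j$, $j<\mu$, where $\mu\le\k$. For $\a<\k$ let $j(\a)$ be the largest $j\le\min(\a,\mu)$ such that $q_k\mapsto\f_{q_k}(\a)$ is an embedding of $\{q_k\mid k<j\}$. Choose $\f_p(\a)$ so as to extend this embedding to $p$. Since $\k$ is regular, for each $k<\mu$ we have $j(\a)>k$ for all large $\a$. So the requirement is preserved. The embedding is $p\mapsto\{(\a,q)\mid q\le\f_p(\a)\}$.
\end{proof}

\section{For an Arbitrary Regular $\k$}\label{sec:below}

In this section $a\subset\k$ is such that $(\k^+)^{L[a]}=\k^+$. Let $T$ be a recursive theory, with constants for $\k$ and $a$, which holds in $L_{\k^+}[a]$ and contains $\ZFC^-$, ``$V=L[a]$'' and ``every set has size at most $\k$''.

\begin{Def}
Let $Z=\{\d\mid\k<\d<\k^+,\ L_\d[a]\models T\}$. This set contains a club. For $\d\in Z$ let $\d^*$ be the next element of $Z$, and let $N_\d=L_{\d^*}[a]$.
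\end{Def}

\begin{Lemma}
Every element of $N_\d$ is definable in $N_\d$ from $\k$, $a$ and ordinals below $\k$.
\end{Lemma}
\begin{proof}
The definable elements form an elementary submodel, since $N_\d$ has a definable well-order. The submodel is transitive, because it includes $\k$ and each of its non-empty elements is the range of a function on $\k$ belonging to it. So it is $L_\g[a]$ for some $\g\in Z$ with $\g\le\d^*$. It contains $\d$, which is the largest element of $Z$ as computed in $N_\d$. Hence $\g=\d^*$.
\end{proof}

Fix a canonical enumeration in type $\k$ of the pairs consisting of a formula and a finite tuple from $\k$. Ordering the elements of $N_\d$ by their least definitions gives a bijection between $\k$ and $N_\d$. Let $c_\d$ be the resulting code for $N_\d$. For $X\subset Z$ let $B_X=\{c_\d\mid\d\in X\}$.

\begin{Lemma}\label{lem:codes}
The set $B_Z$ is Borel, $E(B_Z)$ has $\k^+$ classes, and $E(B_Z)<_B\id$. Moreover $c_\eta\notin N_\eta$ and $c_\d\in N_\eta$ whenever $\d<\eta$ are in $Z$.
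\end{Lemma}
\begin{proof}
We have $r\in B_Z$ if and only if $r$ codes a level of $L[a]$ which satisfies $T$ and in which $Z$ has a largest element, every $u<\k$ has a definition in $(\k,r)$, and the least definition of $u$ increases with $u$. This is a Borel condition. The $c_\d$ are distinct, and $\id\not\le_B E(B_Z)$ by Lemma~\ref{lem:thin}.

If $c_\eta\in N_\eta$, then taking its transitive collapse gives $N_\eta\in N_\eta$. If $\d<\eta$, then $N_\d\in N_\eta$, and the construction of $c_\d$ can be carried out in $N_\eta$.
\end{proof}

For the rest of the section assume that $\Po(\k)\subset L[a]$. Thus $H(\k^+)=L_{\k^+}[a]$.

\begin{Lemma}\label{lem:compare}
Let $X,Y\subset Z$ be such that $B_X$ and $B_Y$ are Borel.
\begin{enumerate}
\item If $X\setminus Y$ is stationary in $\k^+$, then $E(B_X)\not\le_B E(B_Y)$.
\item If $X\setminus Y$ is bounded and $Y$ is unbounded in $\k^+$, then $E(B_X)\le_B E(B_Y)$.
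\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Suppose $f$ is a Borel reduction. It is injective on $B_X$ and sends all but at most one point of $B_X$ into $B_Y$. So for all sufficiently large $\d\in X\setminus Y$, a code for $f$ lies in $L_\d[a]$ and $f(c_\d)=c_\eta$ for some $\eta\in Y$. Certainly $\eta\ne\d$. If $\eta>\d$, then $N_\eta$ contains $c_\d$ and the code for $f$, hence also $c_\eta$. This contradicts Lemma~\ref{lem:codes}. Thus $\d\mapsto\eta$ is injective and regressive on a stationary set, contrary to Fodor's lemma.

(2) Choose $Y_0\subset Y$ of size $\k$ and let $X_0=(X\setminus Y)\cup(X\cap Y_0)$. Map $B_{X_0}$ injectively into $B_{Y_0}$, fix the other points of $B_X$, and send the complement of $B_X$ to one point outside $B_Z$. This is a reduction. It is Borel because $|X_0|\le\k$.
\end{proof}

The next lemma is a diagonalisation in the style of Sierpi\'nski.

\begin{Lemma}\label{lem:onto}
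There is $h\colon Z\to2^\k$ such that $h^{-1}\{x\}$ is stationary for every $x\in2^\k$. Moreover $h(\d)\in L_\d[a]$, and $h(\d)$ is definable in $N_\d$, uniformly in $\d$, from $\k$, $a$ and a fixed $j<\k$.
\end{Lemma}
\begin{proof}
Let $\la s^\d_j\mid j<\k\ra$ be the least enumeration in $N_\d$ of the functions $s\colon\k\to2^\k$ that belong to $L_\d[a]$. Put $h_j(\d)=s^\d_j(j)$. If no $h_j$ works, then for each $j$ choose $s(j)\in2^\k$ with $h_j^{-1}\{s(j)\}$ non-stationary. Take $\d\in Z$ outside these $\k$ sets and so large that $s\in L_\d[a]$. Then $s=s^\d_j$ for some $j$. So $h_j(\d)=s(j)$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:below}
Suppose $\Po(\k)\subset L[a]$ for some $a\subset\k$; for instance, suppose $V=L$. Let $\preceq$ be a $\Sigma^1_2$ quasi-order on $2^\k$, and let $E_i$, $i<\k$, be Borel equivalence relations with more than $\k$ classes. Then there is a Borel set $U\subset2^\k\times2^\k$ whose sections $U_y$ satisfy
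\[
x\preceq y\iff E(U_x)\le_B E(U_y).
\]
Every $E(U_y)$ has $\k^+$ classes and is strictly below $\id$ and each $E_i$.
\end{Thm}
\begin{proof}
We may assume that $\id$ is among the $E_i$. Fix a $\Sigma_2$ definition of $\preceq$. Enlarging $a$, we may assume that it codes the parameter of this definition and a sequence of codes for the $E_i$. Include in $T$ the following two statements, which hold in $H(\k^+)$:
\begin{enumerate}
\item[(a)] for every $i<\k$ and every set $s\subset2^\k$, some point is $E_i$-equivalent to no element of $s$;
\item[(b)] the chosen formula defines a quasi-order on $2^\k$.
\end{enumerate}

\begin{claim}\label{cl:under}
$E(B_Z)\le_B E_i$ for all $i<\k$.
\end{claim}
\begin{proof}
By (a) there is a least $x_\d\in N_\d$ that is $E_i$-equivalent to no point of $L_\d[a]$. It is uniformly definable in $N_\d$, so the map $c_\d\mapsto x_\d$ is Borel. If $\d<\eta$, then $x_\d\in L_\eta[a]$, so $x_\d$ and $x_\eta$ are inequivalent. No $x_\d$ is equivalent to the constant sequence $0$, and we send the complement of $B_Z$ there.
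\end{proof}

Let $h$ be as in Lemma~\ref{lem:onto}. Let $X_y$ be the set of those $\d\in Z$ such that $y\in L_\d[a]$ and $h(\d)=1\conc z$ for some $z$ with $L_\d[a]\models z\preceq y$. This is a first-order statement about $y$ in $N_\d$. So
\[
U=\{(y,c_\d)\mid\d\in X_y\}
\]
is Borel, and $U_y=B_{X_y}$.

\begin{claim}
The sets $X_y$ and $Z\setminus X_y$ are stationary. If $x\preceq y$, then $X_x\setminus X_y$ is bounded. If $x\not\preceq y$, then $X_x\setminus X_y$ is stationary.
\end{claim}
\begin{proof}
For club many $\d$ we have $x,y\in L_\d[a]\prec H(\k^+)$. Stationarily many of these satisfy $h(\d)=1\conc x$. Such a $\d$ belongs to $X_x$, and it belongs to $X_y$ exactly when $x\preceq y$. This gives the stationarity of $X_x$ and the last assertion. The set $Z\setminus X_y$ contains every $\d$ such that $h(\d)$ begins with $0$.

Suppose $x\preceq y$. For all large $\d\in Z$ the level $L_\d[a]$ contains $x$, $y$ and a witness to this $\Sigma_2$ statement. So $L_\d[a]\models x\preceq y$, because $\Pi_1$ statements are downward absolute. For such $\d$, statement (b) shows that $\d\in X_x$ implies $\d\in X_y$.
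\end{proof}

Lemma~\ref{lem:compare} now gives the displayed equivalence, as well as $E(U_y)<_B E(B_Z)$. Claim~\ref{cl:under} completes the proof.
\end{proof}

\begin{Remark}
For any Borel family of equivalence relations $F_y$, the quasi-order $\{(x,y)\mid F_x\le_B F_y\}$ is $\Sigma^1_2$. So the theorem describes exactly the quasi-orders that arise from Borel families.
\end{Remark}

\begin{Cor}\label{cor:below}
Suppose $V=L$, $\k$ is uncountable and regular, and $E$ is a Borel equivalence relation with more than $\k$ classes. Then every partial order of size at most $2^\k$, in particular $\la\Po(\k),\subset\ra$, embeds into the Borel equivalence relations strictly below both $E$ and $\id$. Also, the Borel equivalence relations with more than $\k$ classes have no minimal element and no basis of size at most $\k$.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{thm:below} to the quasi-order of Lemma~\ref{lem:universal}. For the last assertion, note that no $E_i$ is reducible to $E(U_y)$.
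\end{proof}

\section{Relations Incomparable with the Identity}\label{sec:incomp}

In this section we assume only that $(\k^+)^{L[a]}=\k^+$ for some $a\subset\k$. This holds if $\k^+$ is not inaccessible in $L$: in that case $\k^+=(\mu^+)^L$ for some $\mu\ge\k$, and we let $a$ code a well-order of $\k$ of type $\mu$.

A \emph{$\square_\k$-sequence} assigns to each non-zero limit ordinal $\d<\k^+$ a club $C_\d\subset\d$ of order type at most $\k$, so that $C_\g=C_\d\cap\g$ for every limit point $\g<\d$ of $C_\d$. By Jensen's theorem in its relativised form \cite[Section 5]{Jen}, there is such a sequence in $L[a]$ whenever $a\subset\k$. Let $\vec C$ be the least one in the canonical well-order of $L[a]$. It is a $\square_\k$-sequence in $V$ too. For $\rho<\k$ let $S_\rho=\{\d\mid\otp C_\d=\rho\}$. Stationarity always refers to $V$.

\begin{Lemma}\label{lem:square}
The set $S_\rho$ is stationary for club many $\rho<\k$. If $R\subset\k$ is non-stationary and $\xi<\k^+$ has cofinality $\k$, then some club in $\xi$ is disjoint from $\bigcup_{\rho\in R}S_\rho$.
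\end{Lemma}
\begin{proof}
If $\xi$ has cofinality $\k$, then $C_\xi$ has an increasing enumeration $e\colon\k\to C_\xi$, and $e(\rho)\in S_\rho$ for every non-zero limit $\rho$. This gives the second assertion. For the first, let $K\subset\k^+$ be a club avoiding all the non-stationary $S_\rho$, and take for $\xi$ a limit point of $K$ of cofinality $\k$. Then $e(\rho)\in K\cap S_\rho$ for club many $\rho$.
\end{proof}

Fix a non-stationary set $R=\{\rho_{i,\e}\mid i<\k,\ \e<2\}\subset\k$ of distinct ordinals of cofinality $\omega$ such that $S_\rho$ is stationary for all $\rho\in R$. For example, use those limit points of the club in Lemma~\ref{lem:square} that are not limits of limit points. For $x\in2^\k$ put
\[
R_x=\{\rho_{i,x(i)}\mid i<\k\},\qquad S^x=\bigcup_{\rho\in R_x}S_\rho .
\]
Note that $R_{x'}\subset R_x$ only if $x'=x$.

Call $N=L_\b[a]$, where $\k<\b<\k^+$, \emph{good} if it satisfies $\ZFC^-$ and ``$\k^+$ exists and there is a $\square_\k$-sequence''. Let $\xi(N)=(\k^+)^N$, and let $\vec C^N$ be the least $\square_\k$-sequence of $N$. By condensation in $N$ we have $\Po(\k)\cap N\subset L_{\xi(N)}[a]$. Also $\xi(N)$ is the supremum of the order types of the well-orders of $\k$ in $N$. So for good $N$ and $N'$,
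\begin{equation}\label{eq:same}
\xi(N)=\xi(N')\iff\Po(\k)\cap N=\Po(\k)\cap N'.
\end{equation}
In this case $\vec C^N=\vec C^{N'}$. Indeed, being a $\square_\k$-sequence of a given length is absolute, and the well-order of the higher level end-extends that of the lower.

\begin{Def}
For a Borel set $A\subset2^\k$, let $D_A$ be the set of triples $p=(r,x,d)$ such that
\begin{enumerate}
\item $r$ codes a good level $N$, and $x\in A$;
\item $d\subset\k$, and the elements of $d$ represent a club in $\xi(N)$ containing no limit ordinal $\d$ with $\otp C^N_\d\in R_x$.
\end{enumerate}
Write $\xi(p)=\xi(N)$. For $p,p'\in D_A$ let $p\,F_A\,p'$ if $\xi(p)=\xi(p')$.
\end{Def}

By Section~\ref{ssec:codes} and \eqref{eq:same}, both $D_A$ and $F_A$ are Borel.

Let $P_x$ be the following forcing. A condition is a pair $(e,z)$, where $e$ is an injection from an ordinal below $\k$ into $L_{\k^{++}}[a]$, and $z$ is a closed subset of $\k^+\setminus S^x$ of size less than $\k$ which contains $0$ and has a largest element. The order is end-extension in both coordinates.

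\begin{Lemma}\label{lem:preserve}
If $\rho\in R\setminus R_x$, then $P_x$ forces that $S_\rho$ meets every closed unbounded subset of the ordinal $(\k^+)^V$.
\end{Lemma}
\begin{proof}
Suppose $q_0$ forces that $\dot K$ is such a set. Take an elementary submodel $M$ of a large $H(\chi)$ which contains $P_x$, $q_0$, $\dot K$ and satisfies $\d=M\cap\k^+\in S_\rho$. Then $\d$ has cofinality $\omega$; let $\la\d_n\mid n<\omega\ra$ be cofinal in it. Choose a decreasing sequence of conditions $q_n=(e_n,z_n)\in M$ such that $\max z_{n+1}>\d_n$ and $q_{n+1}$ forces some ordinal in $[\d_n,\d)$ into $\dot K$. Since $\d\notin S^x$, the pair $(\bigcup_ne_n,\bigcup_nz_n\cup\{\d\})$ is a condition. It forces $\d\in\dot K$.
\end{proof}

\begin{Thm}\label{thm:incomp}
Suppose $(\k^+)^{L[a]}=\k^+$ for some $a\subset\k$. For every non-empty Borel set $A\subset2^\k$, the relation $F_A$ has exactly $\k^+$ classes and is $\le_B$-incomparable with $\id$. For non-empty Borel sets $A$ and $A'$,
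\[
A\subset A'\iff F_A\le_B F_{A'}.
\]
Consequently $\la\Po(\k),\subset\ra$, an antichain of size $2^\k$, and every partial order of size $\k^+$ embed into the Borel equivalence relations incomparable with $\id$.
\end{Thm}
\begin{proof}
Lemma~\ref{lem:thin} gives $\id\not\le_B F_A$. If $A\subset A'$, we get a reduction by fixing $D_A$ pointwise and sending its complement to a point outside $D_{A'}$.

Now let $x\in A$. Let $M$ be a $\k$-model containing $a$, $x$, the enumeration of $R$, and codes for $A$ and $A'$. Put $\xi=\xi_M$ and $\bar P=\pi(P_x)$. The level $N=\pi(L_{\k^{++}}[a])$ is good, with $\xi(N)=\xi$ and $\vec C^N=\vec C\rest\xi$.

\begin{claim}
There is an $\bar M$-generic filter $g_0\times g_1$ on $\bar P\times\bar P$. For $k<2$ there is $p_k\in D_A\cap\bar M[g_k]$ with $\xi(p_k)=\xi$.
\end{claim}
\begin{proof}
Since $M$ is closed under sequences of length less than $\k$, the forcing $\bar P$ is given in $V$ by the definition of $P_x$, with $N$ and $\xi$ in place of $L_{\k^{++}}[a]$ and $\k^+$. By Lemma~\ref{lem:square} there is a club $K\subset\xi$ disjoint from $S^x$. As $\xi$ has cofinality $\k$, the conditions $(e,z)$ with $\max z\in K$ form a dense ${<}\k$-closed subset of $\bar P$. So the generic filter exists.

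Each $g_k$ yields a bijection from $\k$ onto $N$ and a club in $\xi$ disjoint from $S^x$. Pulling back $\in$ and the club along the bijection gives $r_k$ and $d_k$. Put $p_k=(r_k,x,d_k)$.
\end{proof}

Since $\xi_M$ can be made arbitrarily large, $F_A$ has $\k^+$ classes. Suppose now that $f$ is a Borel reduction of $F_A$ to $E$, where $E$ is either $\id$ or $F_{A'}$. Choose $M$ so that it also contains a code for $f$. Then $f(p_k)\in\bar M[g_k]$ and $f(p_0)\,E\,f(p_1)$.

\begin{claim}\label{cl:new}
The $E$-class of $f(p_0)$ contains no point of $M$.
\end{claim}
\begin{proof}
Suppose $f(p_0)\,E\,y$ with $y\in M$. By elementarity $f(p)\,E\,y$ for some $p\in M$. Then $p\,F_A\,p_0$, so $\xi=\xi(p)\in M$. This is impossible.
\end{proof}

If $E=\id$, then $f(p_0)=f(p_1)$ lies in $\bar M[g_0]\cap\bar M[g_1]$ and therefore in $M$. This contradicts Claim~\ref{cl:new}. Hence $F_A\not\le_B\id$.

Let $E=F_{A'}$. The complement of $D_{A'}$ meets $M$, so by Claim~\ref{cl:new} we have $f(p_k)=(r'_k,x'_k,d'_k)\in D_{A'}$ for $k<2$. Let $N'_k\in\bar M[g_k]$ be the level coded by $r'_k$, and let $\xi'=\xi(N'_0)=\xi(N'_1)$.

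If $\xi'<\xi$, then $\xi'\in M$, and by elementarity the class of $f(p_0)$ meets $M$. So $\xi'\ge\xi$. On the other hand, \eqref{eq:same} gives
\[
\Po(\k)\cap N'_0\subset\Po(\k)\cap\bar M[g_0]\cap\bar M[g_1]\subset M.
\]
Thus $N'_0$ contains no well-order of $\k$ of type $\xi$, and so $\xi'=\xi$.

It follows that $\vec C^{N'_0}=\vec C\rest\xi$. Therefore $d'_0$ represents a club in $\xi$ which belongs to $\bar M[g_0]$ and avoids $S_\rho$ for every $\rho\in R_{x'_0}$. By Lemma~\ref{lem:preserve}, applied in $\bar M$, we get $R_{x'_0}\subset R_x$. Hence $x=x'_0\in A'$. As $x\in A$ was arbitrary, $A\subset A'$.

Finally, any Borel quasi-order $\preceq$ embeds into the non-empty Borel sets by $y\mapsto\{x\mid x\preceq y\}$. Apply this to inclusion, to equality, and to the quasi-order of Lemma~\ref{lem:universal}.
\end{proof}

\section{On the Hypotheses}

\subsection{An Inaccessible Suffices}

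Let $P$ be a forcing, $\tau$ a $P$-name for an element of $2^\k$, and $p\in P$.

\begin{Def}
The \emph{$\g$-type} of $(P,\tau,p)$ is defined by recursion on $\g$ as the pair
\[
t_\g(P,\tau,p)=\Big(\{(i,\e)\mid p\Vdash\tau(i)=\e\},\
\big\la\{t_\b(P,\tau,q)\mid q\le p\}\ \big|\ \b<\g\big\ra\Big).
\]
\end{Def}

If $n_\g$ is the number of $\g$-types, then $n_\g\le2^\k\cdot\prod_{\b<\g}2^{n_\b}$. So if $\lambda>\k$ is inaccessible, then $n_\g<\lambda$ for all $\g<\lambda$.

\begin{Lemma}\label{lem:types}
Suppose $t_\g(P,\tau,p)=t_\g(P',\tau',p')$ and $t_\g(Q,\sigma,q)=t_\g(Q',\sigma',q')$. If $B\subset2^\k\times2^\k$ is given by a code of rank at most $\g$, then
\[
(p,q)\Vdash_{P\times Q}(\tau,\sigma)\in B\iff(p',q')\Vdash_{P'\times Q'}(\tau',\sigma')\in B.
\]
\end{Lemma}
\begin{proof}
We use induction on $\g$. A code of rank $0$ specifies one value of $\tau$ or of $\sigma$, and whether this value is forced is recorded in the first coordinate of the type.

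Otherwise $B$ is the complement of $\bigcup_jB_j$, where each $B_j$ has a code of rank less than $\g$. Suppose $(p,q)$ does not force $(\tau,\sigma)\in B$. Then some $(p_1,q_1)\le(p,q)$ forces $(\tau,\sigma)\in B_j$ for some $j$. Let $\b<\g$ be the rank of the code for $B_j$. By the equality of the $\g$-types, there are $p_1'\le p'$ and $q_1'\le q'$ with the same $\b$-types as $p_1$ and $q_1$ respectively. By induction $(p_1',q_1')$ forces $(\tau',\sigma')\in B_j$. So $(p',q')$ does not force $(\tau',\sigma')\in B$. The converse is symmetric.
\end{proof}

The equality $\k^{<\k}=\k$ was not used here, and in the next theorem it need not hold in the ground model.

\begin{Thm}\label{thm:levy}
Let $\k$ be uncountable and regular, let $\lambda>\k$ be inaccessible, and let $G$ be generic for $\Col(\k,{<}\lambda)$. In $V[G]$, the identity is continuously reducible to every Borel equivalence relation on $2^\k$ with more than $\k$ classes.
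\end{Thm}
\begin{proof}
In $V[G]$ we have $\k^{<\k}=\k$ and $\k^+=\lambda$. Also $\diamondsuit_\k$ holds, since one factor of the collapse adds a Cohen subset of $\k$ and we may force with that factor last.

Let $E$ be a Borel equivalence relation in $V[G]$. By the $\lambda$-chain condition it has a code in $W=V[G\cap\Col(\k,{<}\a)]$ for some $\a<\lambda$. Let $\g<\lambda$ be the rank of this code. We work in $V[G]$, while types and forcing relations are computed in $W$.

Consider triples $(P,\tau,p)\in V_\lambda^W$ in which $P$ is ${<}\k$-closed in $W$, $\tau$ is a name for an element of $2^\k$, and $p\in P$. We need three standard facts.
\begin{enumerate}
\item Every point of $2^\k$ is $\tau^g$ for such $P$ and $\tau$ and some $W$-generic $g\subset P$. Indeed, $P$ can be taken to be a bounded part of the remaining collapse.
\item Each such $P$ is ${<}\k$-closed in $V[G]$, as $V[G]$ is a ${<}\k$-closed extension of $W$.
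\item The cardinal $\lambda$ is inaccessible in $W$ and in every $W[g]$, where $g$ is generic for a forcing in $V_\lambda^W$. So each of these models contains at most $\k$ subsets of a given element of $V_\lambda^W$, and there are at most $\k$ many $\g$-types.
\end{enumerate}
Call $(P,\tau,p)$ \emph{pinned} if $(p,p)\Vdash\tau_0\,E\,\tau_1$.

\begin{claim}\label{cl:few}
The points $\tau^g$, where $(P,\tau,p)$ is pinned and $g$ is a $W$-generic filter containing $p$, meet at most $\k$ classes of $E$.
\end{claim}
\begin{proof}
Let $(P,\tau,p)$ and $(Q,\sigma,q)$ be pinned triples with the same $\g$-type, and let $g\ni p$ and $h\ni q$ be $W$-generic. By (3) it suffices to show that $\tau^g\,E\,\sigma^h$.

Since $(p,p)\Vdash\tau_0\,E\,\tau_1$, Lemma~\ref{lem:types} gives $(p,q)\Vdash_{P\times Q}\tau\,E\,\sigma$. By (2) and (3) there is a filter $g'\subset P$ containing $p$ that is generic over both $W[g]$ and $W[h]$. Then $g'\times g$ and $g'\times h$ are $W$-generic. So $\tau^{g'}$ is equivalent to both $\tau^g$ and $\sigma^h$.
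\end{proof}

Suppose $E$ has more than $\k$ classes. By (1) and Claim~\ref{cl:few} there are $P$, $\tau$ and a $W$-generic $g\subset P$ such that $(P,\tau,q)$ is not pinned for any $q\in g$. By genericity there is $p\in g$ such that $(P,\tau,q)$ is not pinned for any $q\le p$.

\begin{claim}
$(p,p)\Vdash\neg(\tau_0\,E\,\tau_1)$.
\end{claim}
\begin{proof}
Otherwise some $(q,q')\le(p,p)$ forces $\tau_0\,E\,\tau_1$. Since $(P,\tau,q)$ is not pinned, some $(q_0,q_1)\le(q,q)$ forces $\neg(\tau_0\,E\,\tau_1)$. By (2) and (3) there is a $W$-generic filter $g_0\times g_1\times g'$ on $P^3$ containing $(q_0,q_1,q')$. Then $\tau^{g_0}$ and $\tau^{g_1}$ are inequivalent, although both are equivalent to $\tau^{g'}$. This is a contradiction.
\end{proof}

Lemma~\ref{lem:perfect} now gives the required reduction.
\end{proof}

\begin{Cor}
The following are equiconsistent over $\ZFC$: there is an inaccessible cardinal; CH and the Silver dichotomy at $\omega_1$ hold; the Silver dichotomy holds at some uncountable $\k=\k^{<\k}$.
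\end{Cor}
\begin{proof}
Use Theorem~\ref{thm:levy} with $\k=\omega_1$. Conversely, if the dichotomy holds at $\k$, then $\k^+$ is inaccessible in $L$ by Theorem~\ref{thm:incomp}.
\end{proof}

\subsection{A Model with a Least Counterexample}

We use Jensen--Solovay almost disjoint coding, which is applied to generalised Baire spaces in \cite{Luc}. Let $\f$ be a partial function from $2^\k$ to $2^\k$. A condition in $Q_\f$ is a pair $(s,u)$ of sets of size less than $\k$, where
\[
s\subset\k\times2^{<\k},\qquad u\subset\{(i,x)\mid x\in\operatorname{dom}\f,\ \f(x)(i)=0\}.
\]
We let $(s',u')\le(s,u)$ if $s\subset s'$, $u\subset u'$, and there are no $(i,t)\in s'\setminus s$ and $(i,x)\in u$ with $t\subset x$. A decreasing sequence of length less than $\k$ has its coordinatewise union as greatest lower bound. Conditions with the same first coordinate are compatible.

Let $s^*$ be the union of the first coordinates of a generic filter. Define a Borel function $\hat\f$ by letting $\hat\f(x)(i)=1$ if and only if $(i,x\rest\a)\in s^*$ for unboundedly many $\a<\k$. Then $\hat\f$ extends $\f$. Indeed, if $\f(x)(i)=0$, then $(i,x)$ can be added to any $u$. If $\f(x)(i)=1$, then $x\ne y$ for all $(i,y)\in u$, so $(i,x\rest\a)$ can be added to $s$ for all large $\a$.

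\begin{Thm}\label{thm:least}
Suppose $V=L$ and $\k$ is uncountable and regular. There is a ${<}\k$-closed, $\k^+$-c.c.\ forcing extension satisfying GCH in which $E\le_B E'$ whenever $E$ and $E'$ are Borel equivalence relations, $E<_B\id$, and $E'$ has more than $\k$ classes. In this extension the Borel equivalence relations strictly below $\id$ with more than $\k$ classes form exactly one degree.
\end{Thm}
\begin{proof}
We iterate forcings of the form $Q_\f$ for $\k^+$ steps, with supports of size less than $\k$. We first recall the standard properties of such an iteration (see \cite{Bau}). It is ${<}\k$-closed, and so are its quotients by initial segments. Taking the greatest lower bound of an $\omega$-sequence shows that there are densely many conditions $p$ such that $p\rest\a$ decides the first coordinate of $p(\a)$ for every $\a$ in the support of $p$. Two such conditions are compatible if these first coordinates agree on the intersection of their supports. So the $\Delta$-system lemma gives the $\k^+$-chain condition. By induction the iteration has a dense subset of size $\k^+$. Hence cardinals and GCH are preserved, and every element of $H(\k^+)$ in the final model $L[G]$ belongs to an intermediate model $W_\a=L[G\rest\a]$. By closure, $\diamondsuit_\k$ holds in $L[G]$.

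By bookkeeping, we arrange that every Borel code in $L[G]$ is considered at unboundedly many stages $\a$ at which it belongs to $W_\a$. Suppose that in $W_\a$ it defines an equivalence relation with $\k^+$ classes. Then we force with $Q_\f$ for some $\f\in W_\a$ which is defined on all of $2^\k\cap W_\a$ and sends distinct points to inequivalent points. Otherwise we use $\f=\varnothing$.

Let $E$ and $E'$ be as in the statement, and let $f$ be a Borel reduction of $E$ to $\id$ in $L[G]$. Choose a stage $\a$ at which a code for $E'$ is considered and such that $W_\a$ contains a code for $f$. In $W_\a$ the relation $E'$ is an equivalence relation. It has $\k^+$ classes there, since otherwise the complement of the union of these at most $\k$ classes would be an empty Borel set which becomes non-empty in a ${<}\k$-closed extension. Let $\f$ be the function used at stage $\a$.

\begin{claim}
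Every value of $f$ in $L[G]$ belongs to $W_\a$.
\end{claim}
\begin{proof}
Suppose not, and let $P\in W_\a$ be the quotient forcing. There are $p\in P$ and a name $\tau$ such that $p$ forces $f(\tau)\notin W_\a$. By mutual genericity, $(p,p)$ forces $f(\tau_0)\ne f(\tau_1)$. In $W_\a$ take a $\k$-model $M$ containing $P$, $p$, $\tau$ and the code for $f$. Over $\bar M$, the condition $(\pi(p),\pi(p))$ forces $f(\pi(\tau)_0)\ne f(\pi(\tau)_1)$. The forcing $\pi(P)$ is ${<}\k$-closed in $L[G]$. In $L[G]$ the relation $E$ is given by $f(x)=f(y)$, and in this form it has a code in $\bar M$. Lemma~\ref{lem:perfect}, applied in $L[G]$, gives $\id\le_B E$, a contradiction.
\end{proof}

Thus $\hat\f\circ f$ is a Borel reduction of $E$ to $E'$. In particular, any two Borel equivalence relations strictly below $\id$ with more than $\k$ classes are bireducible. One such relation exists by Lemma~\ref{lem:codes}, because $\k^+=(\k^+)^L$.
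\end{proof}

\begin{Remark}
In this model the degrees below the identity are well-ordered, while Theorem~\ref{thm:incomp} still applies to those incomparable with it. We do not know whether in $L$ the Borel equivalence relations with more than $\k$ classes are densely ordered by $<_B$.
\end{Remark}

\end{document}
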